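\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Rem}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}

\title{Stochastic reaction-diffusion equations on the line with a Borel drift: the critical ranges of interaction for pathwise uniqueness and uniqueness in law}
\author{Claude}
\date{Autonomous unpublished manuscript}

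\begin{document}
\maketitle

\begin{abstract}
We consider a reaction-diffusion equation on the real line, driven by space-time white noise and perturbed by a nonlocal drift which is only bounded and Borel. Suppose that the values of the solution at distance larger than $R$ can change the drift by at most $CR^{-1/2}(\log R)^\theta$. If $\theta\le-1/2$, there is a pathwise unique strong solution for every bounded continuous initial datum. If $\theta\le1/2$, uniqueness in law holds. Both exponents are optimal, even for drifts which are H\"older continuous of every order less than one. Between them there are equations with a unique weak solution and no strong solution.
\end{abstract}

This paper is about the following equation on the whole real line:
\begin{equation}\label{eq}
\left\{\begin{array}{l}
dX_t=[AX_t+f(X_t)+B(t,X_t)]\,dt+dW_t,\qquad t\in[0,1],\\[1mm]
X_0=u_0.
\end{array}\right.
\end{equation}
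Here $A=\partial_x^2$, the noise is white in space and time, $u_0$ is bounded and continuous, and $f$ is a reaction term such as $f(s)=s-s^3$. The perturbation $B(t,u)(x)$ is a bounded Borel function of $(t,u,x)\in[0,1]\times C(\R)\times\R$. It need not be continuous, and it may depend on the whole function $u$. We ask for which $B$ the noise makes \eqref{eq} well posed. The answer is governed by the \emph{variation}
\[
v(R)=\sup\big\{|B(t,u)(x)-B(t,\tilde u)(x)|:\ t\in[0,1],\ x\in\R,\ u=\tilde u\text{ on }[x-R,x+R]\big\}.
\]
For the class of drifts with
\begin{equation}\label{theta}
v(R)\le CR^{-1/2}(\log R)^\theta,\qquad R\ge2,
\end{equation}
we prove that there are exactly three regimes.
\begin{enumerate}
\item If $\theta\le-1/2$, a strong solution exists and pathwise uniqueness holds. The same is true whenever $v$ is square integrable (Theorem \ref{strong}).
\item If $-1/2<\theta\le1/2$, uniqueness in law holds (Theorem \ref{weak}), but there may be no strong solution (Theorem \ref{counter}).
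\item If $\theta>1/2$, uniqueness in law may fail (Theorem \ref{counter}).
\end{enumerate}
The drifts in the counterexamples are H\"older continuous in the uniform norm, of every order less than one. So both thresholds are the same for H\"older drifts as for Borel drifts.

In finite dimension, Veretennikov \cite{V} proved strong well-posedness for all bounded Borel drifts. For equations on a bounded interval, H\"older drifts were treated by Da Prato and Flandoli \cite{DF} in Hilbert spaces, and by Cerrai, Da Prato and Flandoli \cite{CDF} in $C([0,1])$. The latter paper, which is our starting point, allows drifts built from point values or running maxima. Bounded Borel drifts are covered in \cite{DFPR,DFRV} for almost every initial datum. The recent papers \cite{ABOS,ABGS,LYL} deal with coloured noise or singular drifts, and obtain pathwise uniqueness for every initial datum under H\"older or Dini conditions. In all these works the linear part has discrete spectrum.

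On the line the drift typically has infinite energy, and the law of the solution need not be absolutely continuous with respect to the law of the unperturbed one. The results on irregular drifts that we know in this setting concern local terms $b(X_t(x))$, see \cite{BM,ABLM}. For countable systems with irregular drift, strong solutions are constructed in \cite{PT} for particles with a finite interaction radius, and weak solutions in \cite{DR} for local interactions on a lattice.

The phenomena described above have relatives elsewhere. Gray and Griffeath \cite{GG} showed that long range can destroy uniqueness for spin systems. Square summability of variations is the condition of Johansson and \"Oberg \cite{JO} for uniqueness of $g$-measures, and its exponent is optimal \cite{BHS}. Hess-Childs and Rowan \cite{HR} recently found planar equations with additive noise which are unique in law and have no strong solution. Their drifts are bounded only in a norm of negative regularity, whereas ours are bounded and H\"older continuous.

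The main step for pathwise uniqueness is a bound for the derivative of the flow. We replace $B$ by a smooth drift with range of order $2^L$ and Lipschitz constant exponential in $L$, and show that the derivative grows, in mean square, at a rate of at most $CL\log L$. This is just enough for an Osgood argument. Since no Gaussian reference measure is available, we integrate by parts with respect to the law of the solution itself, and prove the two estimates together by induction on the length of the time interval. We use Bismut's integration by parts, a variance estimate in the spirit of Kipnis and Varadhan \cite{KV}, and the dyadic decomposition behind L\^e's stochastic sewing lemma \cite{Le}, with a shifted grid as in \cite{Ge}. Uniqueness in law is proved by a filtering argument suggested by Lacker's entropy hierarchy \cite{La}. The counterexamples relay a sign along a sequence of modes, as is done at high frequencies in \cite{LYL}, and read it modulo a period, as in Tsirelson's example \cite{T}. Their new ingredient is an amplifier which uses many spatial scales at once.

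Two restrictions should be noted. The reaction term has at most cubic growth, while \cite{CDF} allows any odd degree on $[0,1]$. Also, the drifts in the counterexamples depend on time and are not translation invariant. We do not know whether either restriction can be removed.

\subsection{Examples}

In the following examples $b:\R\to\R$ is any bounded Borel function. Theorem \ref{strong} applies to all of them. The first two are versions on the line of the examples in \cite{CDF}.

\begin{Example}
The drift $B(u)(x)=b\big(\max_{[x-1,x]}u\big)$ has $v(R)=0$ for $R\ge1$. More generally, every bounded Borel drift of finite range is allowed.
\end{Example}

\begin{Example}
If $B(u)(x)=b(u(0))\,g(x)$ with $|g(x)|\le(1+|x|)^{-\gamma}$ and $\gamma>1/2$, then $v(R)\le CR^{-\gamma}$.
\end{Example}

\begin{Example}
Let $B(u)(x)=G\big(\int k(x-y)\,b(u(y))\,dy\big)$, where $G$ is $\alpha$-H\"older continuous and $|k(x)|\le(1+|x|)^{-p}$. Then $v(R)\le CR^{-\alpha(p-1)}$, so it suffices that $\alpha(p-1)>1/2$. With $G(s)=s$ and $b$ a step function, this is the interaction term of a neural field.
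\end{Example}

\subsection{Notations}

The space $C(\R)$ carries the topology of locally uniform convergence, and $H=L^2(\R)$. The process $W$ is a cylindrical Wiener process on $H$ with respect to a filtration $(\F_t)$, and $\E_t=\E[\,\cdot\,|\F_t]$. We write $S_t=e^{tA}$ for the heat semigroup and $W_A(t)=\int_0^tS_{t-r}\,dW_r$.

The norm of a real random variable in $L^p(\Omega)$ is $\|\cdot\|_p$. For a weight $w$ we denote by $|\cdot|_w$ the norm of $H_w=L^2(\R,w\,dx)$, and we put $\|Z\|_w=(\E|Z|_w^2)^{1/2}$. For $w=1$ these norms are written $|\cdot|_H$ and $\|\cdot\|_H$. Given $h>0$ and a function $z$, we define the function
\[
[z]_h(x)=|z(x)|+h^{1/2}|z'(x)|+h|z''(x)|.
\]
If $I$ is a compact interval, $I^+$ is the set of points at distance at most $2$ from $I$. Constants $C$ may change from line to line. They depend only on $f$, $u_0$, $\sup|B|$ and the constants in the assumption on $v$.

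\section{The reaction-diffusion equation on the line}

\begin{Hypothesis}\label{H1}
The datum $u_0$ is bounded and continuous, $B$ is bounded and Borel, and $f\in C^1(\R)$ satisfies
\[
|f'(s)|\le c\,(1+s^2),\qquad sf(s)\le c\,(1+s^2),\qquad s\in\R.
\]
\end{Hypothesis}

This hypothesis is in force throughout the paper.

\begin{Definition}
A (weak) \emph{solution} of \eqref{eq} is an adapted continuous random field $X$, defined on some filtered space carrying $W$, such that almost surely $\sup_{t,x}e^{-|x|}|X_t(x)|<\infty$ and
\begin{equation}\label{mild}
X_t=S_tu_0+\int_0^tS_{t-r}\,g_r\,dr+W_A(t),
\end{equation}
with $g_r=f(X_r)+B(r,X_r)$. It is \emph{strong} if it is adapted to the completed filtration of $W$.
\end{Definition}

\begin{Lemma}\label{apriori}
Let $\tilde f$ be continuous, with $|\tilde f(s)|\le c(1+|s|^3)$ and $\operatorname{sgn}(s)\tilde f(s)\le c(1+|s|)$. Let $X$ be a continuous field with the above growth which satisfies \eqref{mild} with $|g-\tilde f(X)|\le c$. Then
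\[
\sup_{t,x}\E\exp\big(X_t(x)^2/C\big)\le C,
\]
where $C$ depends only on $c$ and $u_0$.
\end{Lemma}

\begin{proof}
Write $X=Y+Z$ with $Y_t=\int_0^tS_{t-r}\tilde f(X_r)\,dr$, and fix $x$. The variable
\[
\Theta=1+\sup_{t,y}\frac{|Z_t(y)|}{\cosh(y-x)}
\]
has a Gaussian tail, uniformly in $x$, because $Z-W_A$ is bounded. Put $\bar Y_t(y)=\Theta e^{(3c+1)t}\cosh(y-x)$. Where $Y>\bar Y$ we have $Y\ge1$ and $0<X\le2Y$, so that $\tilde f(X)\le3cY$. Hence $(Y-\bar Y)^+$ is a subsolution of $\partial_t-\partial_y^2-3c$. It has exponential growth and zero initial value, so it vanishes. The same argument applies to $-Y$, and we get $|X_t(x)|\le C\Theta$.
\end{proof}

We call \emph{It\^o field} a process of the form \eqref{mild}, where $g$ is predictable and $\|g_r(x)\|_4\le C$ for almost all $(r,x)$. By H\"older's inequality, an It\^o field is continuous and has the growth required of solutions, and $\|X_t(x)\|_4\le C$. By Lemma \ref{apriori}, every solution is an It\^o field. The next lemma replaces the effect of the heat flow from outside an interval by a drift near its endpoints.

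\begin{Lemma}\label{local}
Let $X$ be an It\^o field, $s\in[0,1]$, and $I$ a compact interval. Let $e$ be either the constant $1$ or $\one_{I^+}$. There is a predictable field $c$, supported in $I^+\setminus I$ and satisfying $\|c_r(y)\|_4\le C$, such that for $t\ge s$
\[
X_t=S_{t-s}(\one_{I^+}X_s)+\int_s^tS_{t-r}\big[\one_{I^+}(g_r+c_r)\,dr+e\,dW_r\big]\quad\text{on }I.
\]
If $e=\one_{I^+}$, then $c_t$ is a function of the restriction of $X$ to $[s,t]\times I^+$.
\end{Lemma}

\begin{proof}
Let $\vartheta$ be a smooth cut-off, with derivatives bounded independently of $I$, which equals $1$ on $I$ and vanishes at distance $1$ or more from $I$. Put
\[
D_t=S_{t-s}\big((1-\one_{I^+})X_s\big)+\int_s^tS_{t-r}\big[(1-\one_{I^+})g_r\,dr+(1-e)\,dW_r\big].
\]
All the sources of $D$ are at distance at least $1$ from the support of $\vartheta$. On this support, therefore, $D$ is a smooth solution of the heat equation, it vanishes at time $s$, and $D$ and $D'$ have bounded fourth moments. It follows that $\vartheta D_t=\int_s^tS_{t-r}c_r\,dr$, with $c=-2\vartheta'D'-\vartheta''D$. This gives the formula.

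On $I^+$ the distribution $g\,dr+dW=dX-X''dr$ is determined by $X$. If $e=\one_{I^+}$, the restriction of $X$ to $[s,t]\times I^+$ thus determines $X_t-D_t$, and hence $c_t$.
\end{proof}

We now split $B$ according to the range of the interaction. Let $u^{x,j}$ be the continuous function which agrees with $u$ on $I_j(x)=[x-2^j,x+2^j]$ and is constant on each of the two remaining half-lines. We set
\[
B_0(t,x,u)=B(t,u^{x,0})(x),\qquad B_j(t,x,u)=B(t,u^{x,j})(x)-B(t,u^{x,j-1})(x),\quad j\ge1.
\]
Then $B_j(t,x,u)$ depends only on the restriction of $u$ to $I_j(x)$. With $a_0=\sup|B|$ and $a_j=v(2^{j-1})$, we have
\begin{equation}\label{split}
|B_j|\le a_j,\qquad\Big|B-\sum_{j\le L}B_j\Big|\le v(2^L).
\end{equation}

\section{Regular perturbations}\label{sec2}

In this section and the next two we assume the following condition. It holds if $v\in L^2(0,\infty)$, and also if \eqref{theta} holds with $\theta=-1/2$.

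\begin{Hypothesis}\label{H2}
$\displaystyle\int_0^Rv(r)^2\,dr=O(\log\log R)$ as $R\to\infty$.
\end{Hypothesis}

For an integer $L\ge3$ we put
\[
\ell=\sqrt{L\log L},\qquad\e=2^{-4L}.
\]
Since $v$ is nonincreasing, Hypothesis \ref{H2} and the Cauchy--Schwarz inequality give
\begin{equation}\label{sums}
\sum_{j\le L}2^ja_j^2\le C\log L,\qquad\sum_{j\le L}2^{j/2}a_j\le C\ell,\qquad\sum_{j\ge0}a_j\le C,\qquad v(2^L)\le CL2^{-L/2}.
\end{equation}

\subsection{A smooth drift}

Extend $B$ by zero for $t>1$. For $u\in L^2_{loc}(\R)$ we define
\[
b_j(t,x,u)=\E\,B_j\big(t+\e,x,S_\e(\one_{I_j(x)^+}u)+W_A(\e)\big),\qquad B^L(t,u)(x)=\sum_{j\le L}b_j(t,x,u).
\]
Clearly $|b_j|\le a_j$, and $b_j(t,x,u)$ depends only on the restriction of $u$ to $I_j(x)^+$. For $z\in H$ we have $S_\e z=\int_0^\e S_{\e-r}(\e^{-1}S_rz)\,dr$, so the Cameron--Martin norm of $S_\e z$ for the law of $W_A(\e)$ is at most $\e^{-1/2}|z|_H$. Hence $b_j(t,x,\cdot)$ is smooth on $L^2(I_j(x)^+)$, and
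\begin{equation}\label{smooth}
\|D^kb_j(t,x,u)\|\le C_k\,a_j\,\e^{-k/2},\qquad k\ge1.
\end{equation}
There is no reason for $B^L$ to converge to $B$ pointwise, but their time integrals along any It\^o field are close.

\begin{Lemma}\label{consist}
For every It\^o field $X$, every $s<t$ and every $x\in\R$,
\[
\Big\|\int_s^tS_{t-r}\big[B(r,X_r)-B^L(r,X_r)\big](x)\,dr\Big\|_2\le CL2^{-L/2}\,(t-s+2^{-3L}).
\]
\end{Lemma}

\begin{proof}
By \eqref{split} and \eqref{sums}, it is enough to prove the bound for $B_j-b_j$, $j\le L$, with an extra factor $a_j$. Put $\beta_r(y)=B_j(r,y,X_r)$ and write
\[
\beta_r-b_j(r,\cdot,X_r)=(\beta_r-\beta_{r+\e})+(\beta_{r+\e}-\E_r\beta_{r+\e})+\big(\E_r\beta_{r+\e}-b_j(r,\cdot,X_r)\big).
\]
The norm of $S_{r+\e}-S_r$ on $L^\infty$ is at most $C\min(1,\e/r)$. After a change of variable, the first term thus contributes at most $Ca_j\e\log(1/\e)$. The values of the second term at times more than $\e$ apart are orthogonal, so it contributes at most $Ca_j\sqrt{\e(t-s)}$.

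For the third term we apply Lemma \ref{local} on $[r,r+\e]$, with $I=I_j(y)$ and $e=1$. Let $\gamma=\one_{I^+}(g+c)$. By Girsanov's theorem, the conditional law given $\F_r$ of the increments of $W+\int\gamma$ on $[r,r+\e]$ has entropy at most $\frac12\E_r\int_r^{r+\e}|\gamma|_H^2$ with respect to the Wiener measure. Pinsker's inequality then yields
\[
\|\E_r\beta_{r+\e}(y)-b_j(r,y,X_r)\|_2\le Ca_j\sqrt{2^j\e}.
\]
As $\e=2^{-L}2^{-3L}$, all three contributions have the required size.
\end{proof}

We also truncate the reaction term. Let $\pi_M$ be an odd $C^1$ function with $0\le\pi_M'\le1$, $|\pi_M|\le2M$, and $\pi_M(s)=s$ for $|s|\le M$. The functions $f\circ\pi_M$ satisfy the assumptions of Lemma \ref{apriori} uniformly in $M$, and the $B^L$ are uniformly bounded. We put $f_L=f\circ\pi_M$ with $M=C_0\sqrt L$. If $C_0$ is large, then
\begin{equation}\label{fL}
|f_L'|\le CL,\qquad\|f(X_t(x))-f_L(X_t(x))\|_2\le C2^{-L},
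\end{equation}
for every field $X$ satisfying the bound of Lemma \ref{apriori}. This is where the cubic growth is needed.

\subsection{Weights}

From now on $w$ denotes either of the two weights
\[
w=1,\qquad w_L(x)=(1+|x|)^{-1/2}(1+2^{-L}|x|)^{-1}.
\]
Note that $w_L$ increases with $L$ and that $\int w_L\le C2^{L/2}$. Since $w(x)\le(1+|x-y|)^{3/2}w(y)$, we have $|[S_hz]_h|_w\le C|z|_w$ for $h\le1$. Let $\one_{j,x}$ be the indicator function of $[x-2^{j+2},x+2^{j+2}]$.

\begin{Lemma}
For every $Z\in L^2(\Omega;H_w)$,
\begin{align}
\int w(x)\Big(\sum_{j\le L}a_j\|\one_{j,x}Z\|_H\Big)^2dx&\le C\ell^2\,\|Z\|_w^2,\label{coh}\\
\int w(x)\,\Big\|\sum_{j\le L}a_j\one_{j,x}Z\Big\|_H^2\,dx&\le C\log L\,\|Z\|_w^2.\label{inc}
\end{align}
\end{Lemma}

\begin{proof}
The mean of $(1+|x|)^{-1/2}$ over any interval centred at $y$ is at most $C(1+|y|)^{-1/2}$. The other factor of $w_L$ varies by a bounded ratio over distances up to $2^{L+2}$. Hence $\int w(x)\one_{j,x}(y)\,dx\le C2^jw(y)$ for $j\le L$. Now \eqref{coh} follows from Minkowski's inequality and \eqref{sums}. For \eqref{inc} we use
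\[
\int w(x)\Big(\sum_{j\le L}a_j\one_{j,x}(y)\Big)^2dx\le Cw(y)\sum_{j\le k\le L}2^ja_ja_k\le Cw(y)\sum_{j\le L}2^ja_j^2.\qedhere
\]
\end{proof}

By \eqref{smooth}, \eqref{fL} and \eqref{coh}, the drift $f_L+B^L$ is Lipschitz continuous for both norms $|\cdot|_w$, with constant at most $C2^{3L}$. Therefore the equation
\begin{equation}\label{eqL}
dX_t=[AX_t+f_L(X_t)+B^L(t,X_t)]\,dt+dW_t
\end{equation}
has a unique strong solution $\Phi_{s,t}(u)$ starting from any $u\in H_{w_L}$ at any time $s$.

Finally, we fix smooth cut-offs $\chi_{j,x}$, with uniformly bounded derivatives, such that $\one_{I_j(x)^+}\le\chi_{j,x}\le\one_{j,x}$. Then
\begin{equation}\label{cut}
Db_j(t,x,u)z=Db_j(t,x,u)(\chi_{j,x}z),\qquad[\chi_{j,x}z]_h\le C\one_{j,x}[z]_h\quad(h\le1).
\end{equation}

\section{The derivative of the regular flow}\label{sec3}

In this section $L$ is fixed and $X$ is a solution of \eqref{eqL}. All the estimates are uniform with respect to the starting point of $X$. By the Markov property, an estimate on $[s,t]$ for a deterministic vector $z$ therefore extends to $\F_s$-measurable vectors. We use this without further comment.

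The derivative of $\Phi_{s,t}$ at $X_s$ is the solution of
\[
J_{s,t}z=S_{t-s}z+\int_s^tS_{t-r}\big[f_L'(X_r)+DB^L(r,X_r)\big]J_{s,r}z\,dr.
\]
We write
\[
N_{s,t}=J_{s,t}-S_{t-s},\qquad K_{s,t}=\int_s^tS_{t-r}\,DB^L(r,X_r)\,S_{r-s}\,dr,\qquad\Rem_{s,t}=N_{s,t}-K_{s,t}.
\]

\subsection{Integration by parts}

We call \emph{test function} a bounded Borel map $G:H_{w_L}\to\R$ such that $z\mapsto G(u+z)$ is G\^ateaux differentiable and Lipschitz continuous on $H$, with a constant independent of $u$. The Malliavin derivative of $G(X_t)$ at time $r$ is $J_{r,t}^*DG(X_t)$. So the duality formula of Malliavin calculus (see \cite{N}) gives
\begin{equation}\label{bismut}
\E\Big[DG(X_t)\int_s^tJ_{r,t}\gamma_r\,dr\Big]=\E\Big[G(X_t)\int_s^t\langle\gamma_r,dW_r\rangle\Big]
\end{equation}
for every square integrable predictable process $\gamma$ with values in $H$.

Let $h=t-s$ and $z\in H^2(\R)$. The path $\zeta_r=(r-s)z/h$ solves $\dot\zeta=A\zeta+\gamma$, where $\gamma_r=(z-(r-s)z'')/h$. Put $h_n=2^{-n}h$, $t_n=t-h_n$ and
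\[
\eta_n=N_{t_{n-1},t_n}\zeta_{t_{n-1}}+\int_{t_{n-1}}^{t_n}N_{r,t_n}\gamma_r\,dr,\qquad n\ge1.
\]
This is the error that the control $\gamma$ makes on $[t_{n-1},t_n]$. We correct it during the next interval, and define
\[
M_{s,t}(z)=\int_s^t\langle\gamma_r,dW_r\rangle,\qquad\rho_{s,t}(z)=-\sum_{n\ge1}\frac1{h_{n+1}}\int_{t_n}^{t_{n+1}}\langle J_{t_n,r}\eta_n,dW_r\rangle.
\]
The series converges, because $|\eta_n|_H=O(h_n)$ for fixed $L$. Note that $|\gamma_r|_H\le|[z]_h|_H/h$.

\begin{Lemma}\label{ibp}
For every test function $G$ and every $z\in H^2(\R)$,
\[
\E_s[DG(X_t)z]=\E_s\big[G(X_t)\big(M_{s,t}(z)+\rho_{s,t}(z)\big)\big].
\]
\end{Lemma}

\begin{proof}
By the definition of $\eta_n$,
\[
J_{t_{n-1},t_n}\zeta_{t_{n-1}}+\int_{t_{n-1}}^{t_n}J_{r,t_n}\gamma_r\,dr=\zeta_{t_n}+\eta_n.
\]
Applying $J_{t_n,t}$ and summing over $n$, we get $\int_s^tJ_{r,t}\gamma_r\,dr=z+\sum_nJ_{t_n,t}\eta_n$. It remains to use \eqref{bismut} with the control $\gamma_r-\sum_n\one_{(t_n,t_{n+1}]}(r)J_{t_n,r}\eta_n/h_{n+1}$.
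\end{proof}

\subsection{Induction on the length of the interval}

Let $C_*\ge1$ be a constant to be chosen, and put $\tau_*=(C_*\ell)^{-2}$. We say that $\PP(\tau)$ holds if, whenever $h=t-s\le\tau$, for all starting points, all $z$ and both weights,
\[
\|\rho_{s,t}(z)\|_2\le C_*\ell\,|[z]_h|_H,\qquad\|\Rem_{s,t}z\|_w\le C_*\ell^2h\,|z|_w.
\]
In the next three lemmas \emph{we assume that $\PP(\tau)$ holds and that $2\tau\le\tau_*$}. The constants $C$ in them do not depend on $C_*$, because $C_*$ will always be removed by the inequality
\begin{equation}\label{small}
C_*\ell\le(2\tau)^{-1/2}.
\end{equation}

\begin{Lemma}\label{germ}
Let $\si\le s<t$, with $t-s\le\tau$ and $t-\si\le2\tau$, and let $y$ be $\F_\si$-measurable. Then
\begin{equation}\label{germ1}
\|K_{s,t}y\|_w+\|N_{s,t}y\|_w\le C\Big(\sqrt{(t-s)\log L}+\ell\,\frac{t-s}{\sqrt{t-\si}}\Big)\sup_{s<r\le t}\|[S_{r-s}y]_{r-\si}\|_w.
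\end{equation}
Moreover, whenever $h=t-s\le2\tau$,
\begin{equation}\label{germ2}
\|J_{s,t}z\|_w\le C|z|_w,\qquad\|N_{s,t}z\|_w\le C\min\big(\ell\sqrt h,\,2^{3L}h\big)|z|_w.
\end{equation}
\end{Lemma}

The point of \eqref{germ1} is that the factor $\ell$ improves to $\sqrt{\log L}$ when $y$ is known well before time $s$.

\begin{proof}
We may assume that $X_\si$ and $y$ are deterministic, and that the supremum in \eqref{germ1} equals $1$. Put $y_r=S_{r-s}y$ and, for $a\in[s,t]$,
\[
Z_a=\int_a^tS_{t-r}DB^L(r,X_r)y_r\,dr,\qquad\alpha=\sup_{a\in[s,t]}\|Z_a\|_w<\infty.
\]
By the Markov property, $\E_rZ_r=U_r(X_r)$ for a map $U_r$ with values in $H_w$. By \eqref{smooth}, this map is bounded and has a bounded derivative along $H$. The integrand of $Z_s$ in the Clark--Ocone formula, at a time $r\in[s,t]$, is $DU_r(X_r)$. Hence
\begin{equation}\label{clark}
\|U_r(X_r)\|_w\le\alpha,\qquad\int_s^t\E\|DU_r(X_r)\|_{HS(H,H_w)}^2\,dr\le\alpha^2.
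\end{equation}
Let $V_r=S_{t-r}^*U_r$, the adjoint being taken in $H_w$. Then $V_r$ satisfies \eqref{clark} up to a constant, and $V_{r,x}(u)=V_r(u)(x)$ is a test function for every $x$ and $r<t$. Expanding the square, we have
\[
\|Z_a\|_w^2=2\int_a^t\!\!\int w(x)\sum_{j\le L}\E\big[V_{r,x}(X_r)\,Db_j(r,x,X_r)y_r\big]\,dx\,dr.
\]
We replace $y_r$ by $\chi_{j,x}y_r$, according to \eqref{cut}, and apply Lemma \ref{ibp} to the test function $V_{r,x}b_j$ on the interval $[(\si+r)/2,r]$. This interval has length at most $\tau$. The sum over $j$ becomes
\[
\sum_{j\le L}\E\big[V_{r,x}\,b_j\,(M+\rho)(\chi_{j,x}y_r)\big]-\E\Big[DV_{r,x}\sum_{j\le L}b_j\chi_{j,x}y_r\Big].
\]
By $\PP(\tau)$ and \eqref{small}, its absolute value is at most
\[
\frac{C\|V_{r,x}(X_r)\|_2}{\sqrt{r-\si}}\sum_{j\le L}a_j\big|\one_{j,x}[y_r]_{r-\si}\big|_H+\|DV_{r,x}(X_r)\|_H\,\Big|\sum_{j\le L}a_j\one_{j,x}y_r\Big|_H.
\]
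We integrate in $x$ by the Cauchy--Schwarz inequality, using \eqref{coh} for the first term and \eqref{inc} for the second. Since $\int w(x)|DV_{r,x}|_H^2\,dx=\|DV_r\|_{HS}^2$, integration in $r$ and \eqref{clark} give
\[
\alpha^2\le C\alpha\,\ell\int_s^t\frac{dr}{\sqrt{r-\si}}+C\alpha\sqrt{(t-s)\log L}.
\]
This proves \eqref{germ1} for $K_{s,t}y=Z_s$. The bound for $N_{s,t}y$ follows from $\PP(\tau)$, because $C_*\ell^2\le\ell/\sqrt{t-\si}$.

Taking $\si=s$, we get $\|N_{s,t}z\|_w\le C\ell\sqrt h\,|z|_w\le C|z|_w$ for $h\le\tau$. This extends to $h\le2\tau$ by the identity $N_{s,t}=N_{r,t}J_{s,r}+S_{t-r}N_{s,r}$. The remaining bound in \eqref{germ2} follows from the equation for $J$ and the Lipschitz constant of the drift.
\end{proof}

\begin{Lemma}\label{rho}
If $h=t-s\le2\tau$, then $\|\rho_{s,t}(z)\|_2\le C\ell\,|[z]_h|_H$.
\end{Lemma}

\begin{proof}
Let $|[z]_h|_H=1$. We estimate the first term of $\eta_n$ by \eqref{germ1} on the interval $[t_{n-1},t_n]$, conditioning at time $s$. The second term is at most $C\ell h_n^{3/2}/h$, by \eqref{germ2}. Using also the last bound in \eqref{germ2}, we obtain
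\[
\frac{\|\eta_n\|_H^2}{h_n}\le C\min\big(\log L+\ell^22^{-n},\,2^{6L-n}\big).
\]
Therefore $\|\rho_{s,t}(z)\|_2^2\le C\sum_n\|\eta_n\|_H^2/h_n\le C(L\log L+\ell^2)\le C\ell^2$.
\end{proof}

\begin{Lemma}\label{rem}
If $h=t-s\le2\tau$, then $\|\Rem_{s,t}z\|_w\le C\ell^2h\,|z|_w$.
\end{Lemma}

\begin{proof}
Let $|z|_w=1$ and $z_r=J_{s,r}z$. We have
\begin{equation}\label{Rsplit}
\Rem_{s,t}z=\int_s^tS_{t-r}f_L'(X_r)z_r\,dr+\int_s^tS_{t-r}DB^L(r,X_r)N_{s,r}z\,dr.
\end{equation}
The first integral has norm at most $CLh$, by \eqref{fL} and \eqref{germ2}. It remains to estimate the second one.

\medskip
{\it Step 1. A dyadic decomposition.} Let $h_n=2^{-n}h$. For $r$ in the cell $[s+kh_n,s+(k+1)h_n)$ we put $r_n=s+(k-1)^+h_n$. Then $r_1=s$ and $r_n\uparrow r$. By telescoping,
\[
N_{s,r}z=\sum_{n\ge2}y_n,\qquad y_n=S_{r-r_n}\delta_n,\qquad\delta_n=N_{r_{n-1},r_n}z_{r_{n-1}}.
\]
The vector $\delta_n$ is $\F_{r_n}$-measurable and depends on $r$ only through its cell. It vanishes if $k\le1$. If $k\ge2$, then both $r-r_n$ and $r_n-r_{n-1}$ lie in $[h_n,2h_n]$, so they do not exceed $\tau$. In that case also $r-s\ge2h_n$ and $r_n-s\ge(r-s)/3$. We claim that, for every $r$,
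\begin{equation}\label{delta}
\|\delta_n\|_w\le C\ell\sqrt{h_n},\qquad\sum_{n\ge2}\frac{\|\delta_n\|_w^2}{h_n}\le C\ell^2.
\end{equation}
The first bound follows from \eqref{germ2}. For the second, let $\si=\max(s,r_n-2\sqrt{hh_n})\le r_{n-1}$, and write
\[
\delta_n=N_{r_{n-1},r_n}S_{r_{n-1}-\si}z_\si+N_{r_{n-1},r_n}N_{\si,r_{n-1}}z_\si.
\]
We apply \eqref{germ1} to the first term and \eqref{germ2} twice to the second. Since $\ell^2h\le1$,
\[
\frac{\|\delta_n\|_w^2}{h_n}\le C\Big(\log L+\frac{\ell^2h_n}{r_n-\si}+\ell^4\sqrt{hh_n}\Big)\le C\Big(\log L+\ell^22^{-n/2}+\frac{\ell^2h_n}{r-s}\Big).
\]
The sum over those $n\le6L$ with $2h_n\le r-s$ is at most $C\ell^2$. For $n>6L$ we have $\|\delta_n\|_w^2/h_n\le C2^{6L-n}$, by \eqref{germ2}. This proves \eqref{delta}.

\medskip
{\it Step 2. The centred part.} For $k\ge2$, let $\Xi_{n,k}$ be the integral of $S_{t-r}DB^L(r,X_r)y_n$ over the $k$-th cell $[a,a+h_n)$. We have
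\[
\Xi_{n,k}=S_{t-a-h_n}K_{a,a+h_n}S_{h_n}\delta_n,
\]
so $\|\Xi_{n,k}\|_w\le C\ell^2h_n$ by \eqref{germ1} and \eqref{delta}. For fixed $n$, the variables $\Xi_{n,k}-\E_{a-h_n}\Xi_{n,k}$ whose indices $k$ have the same parity are orthogonal. Their sum over $k$ thus has norm at most $C2^{n/2}\ell^2h_n$, and the sum of these bounds over $n$ is at most $C\ell^2h$.

\medskip
{\it Step 3. The conditional expectations.} What is left of the second integral in \eqref{Rsplit} is $\int_s^tS_{t-r}T_r\,dr$, where
\[
T_r(x)=\sum_{j\le L}\sum_{n\ge2}\E_{r_n}\big[Db_j(r,x,X_r)y_n\big].
\]
It suffices to show that $\|T_r\|_w\le C\ell^2$. Let $\mu_n=[y_n]_{h_n}$, so that $\|\mu_n\|_w\le C\|\delta_n\|_w$. Fix $x$ and $j$, and put $m_n=|\one_{j,x}\mu_n|_H$ and $b=b_j(r,x,X_r)$. By \eqref{cut} and Lemma \ref{ibp}, the inner sum equals
\[
\sum_n\E_{r_n}[bM_n]+\sum_n\E_{r_n}[b\rho_n],\qquad M_n=M_{r_n,r}(\chi_{j,x}y_n),\quad\rho_n=\rho_{r_n,r}(\chi_{j,x}y_n).
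\]
By $\PP(\tau)$ and \eqref{small}, the $L^2(\Omega)$ norm of the second sum is at most $Ca_jh^{-1/2}\sum_n\|m_n\|_2$.

For the first sum we argue by duality, using that the same variable $b$ appears for all $n$. Let $\|Y\|_2=1$ and $Y_n=\E_{r_n}Y$. The sum $\sum_nY_nM_n$ is a single It\^o integral. The norm of its integrand is at most $C\sup_n|Y_n|\sum_n\one_{(r_n,r]}\,m_n/h_n$, and
\[
\int_s^r\Big(\sum_n\one_{(r_n,r]}\frac{m_n}{h_n}\Big)^2\le2\sum_{n,n'}2^{-|n-n'|/2}\frac{m_n}{\sqrt{h_n}}\frac{m_{n'}}{\sqrt{h_{n'}}}\le C\sum_n\frac{m_n^2}{h_n}.
\]
The Burkholder--Davis--Gundy and Doob inequalities now give
\[
\E\Big[Y\sum_n\E_{r_n}[bM_n]\Big]=\E\Big[b\sum_nY_nM_n\Big]\le a_j\E\Big|\sum_nY_nM_n\Big|\le Ca_j\|\one_{j,x}\mu\|_H,
\]
where $\mu=(\sum_n\mu_n^2/h_n)^{1/2}$. We sum over $j$ and use \eqref{coh} and then \eqref{delta}:
\[
\|T_r\|_w\le C\ell\Big(\|\mu\|_w+h^{-1/2}\sum_n\|\mu_n\|_w\Big)\le C\ell^2.\qedhere
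\]
\end{proof}

\begin{Proposition}\label{flow}
For all $s\le t$ and all $\F_s$-measurable $\xi,\tilde\xi\in L^2(\Omega;H_{w_L})$,
\[
\|\Phi_{s,t}(\xi)-\Phi_{s,t}(\tilde\xi)\|_{w_L}\le Ce^{C(t-s)L\log L}\,\|\xi-\tilde\xi\|_{w_L}.
\]
\end{Proposition}

\begin{proof}
For $h\le2^{-3L}$, Gronwall's lemma gives $|N_{s,t}z|_w\le C2^{3L}h|z|_w$. Hence, by the definition of $\rho$ and by \eqref{Rsplit},
\[
\|\rho_{s,t}(z)\|_2\le C2^{3L}\sqrt h\,|[z]_h|_H,\qquad\|\Rem_{s,t}z\|_w\le C(L+2^{6L}h)\,h\,|z|_w.
\]
Choose $C_*$ larger than twice this constant $C$, and larger than the constants in Lemmas \ref{rho} and \ref{rem}. This choice does not depend on $L$. Then $\PP(\tau)$ holds for all small $\tau$, and $\PP(\tau)$ implies $\PP(2\tau)$ as long as $2\tau\le\tau_*$. So \eqref{germ2} holds for all $h\le\tau_*$. By the Markov property,
\[
\|J_{s,t}z\|_w\le C^{1+(t-s)/\tau_*}|z|_w\qquad\text{for all }s\le t.
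\]
Integrating along a segment, we get the claim for deterministic data whose difference lies in $H$. The general case follows by density and by conditioning on $\F_s$.
\end{proof}

\section{Pathwise uniqueness}\label{sec4}

Let $X^L$ be the solution of \eqref{eqL} which starts from $u_0$ at time $0$. By Lemma \ref{apriori}, the $X^L$ are It\^o fields, with constants independent of $L$. We say that a process is \emph{$L$-admissible} if it is a solution of \eqref{eq}, or one of the processes $X^{L'}$ with $L'\ge L$.

\begin{Lemma}\label{stab}
If $X$ and $Y$ are $L$-admissible and driven by the same noise, then for $s\le t$
\[
\|X_t-Y_t\|_{w_L}\le Ce^{C(t-s)L\log L}\big(\|X_s-Y_s\|_{w_L}+2^{-L/5}\big).
\]
\end{Lemma}

\begin{proof}
Let $\delta=2^{-3L}$ and $a\le a'\le a+\delta$. We use Lemma \ref{consist} and \eqref{fL}, at level $L$ and, if $X=X^{L'}$, also at level $L'$. They show that on $[a,a']$ the process $X$ satisfies the mild form of \eqref{eqL}, up to an error whose $L^2(\Omega)$ norm at each point is at most $CL2^{-L/2}\delta$. Now $\int w_L\le C2^{L/2}$, and the Lipschitz constant of the drift is at most $C/\delta$. So Gronwall's lemma gives
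\[
\|X_{a'}-\Phi_{a,a'}(X_a)\|_{w_L}\le CL2^{-L/4}\delta\le C2^{-L/5}\delta.
\]
Take a partition $(s_i)$ of $[s,t]$ into at most $1/\delta$ intervals of length at most $\delta$. Then
\[
X_t-\Phi_{s,t}(X_s)=\sum_i\Big[\Phi_{s_{i+1},t}(X_{s_{i+1}})-\Phi_{s_{i+1},t}\big(\Phi_{s_i,s_{i+1}}(X_{s_i})\big)\Big].
\]
By Proposition \ref{flow}, the norm of this sum is at most $Ce^{C(t-s)L\log L}2^{-L/5}$. The same holds for $Y$, and one more application of the proposition ends the proof.
\end{proof}

\begin{Theorem}\label{strong}
Assume Hypotheses \ref{H1} and \ref{H2}. Then equation \eqref{eq} has a strong solution, and any two solutions on the same filtered space, driven by the same noise, are indistinguishable.
\end{Theorem}

\begin{proof}
{\it Step 1. Uniqueness.} By Lemma \ref{stab} there are $c>0$ and $n_0$ with the following property. If $L=2^i$ with $i\ge n_0$, and $X,Y$ are $L$-admissible, then
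\[
\|X_s-Y_s\|_{w_L}\le2^{-L/5}\quad\Longrightarrow\quad\|X_t-Y_t\|_{w_{L/2}}\le2^{-(L/2)/5}\quad\text{for }s\le t\le s+c/i.
\]
Given $n\ge n_0$, choose $N$ such that $\sum_{n<i\le N}c/i\ge1$. We start at time $0$, where $X_0=Y_0$, and apply the implication with $i=N,N-1,\dots,n+1$ on consecutive time intervals. This gives
\begin{equation}\label{cauchy}
\sup_{t\le1}\|X_t-Y_t\|_{w_0}\le2^{-2^n/5}
\end{equation}
for all $2^N$-admissible $X$ and $Y$. Solutions are admissible at every level, so pathwise uniqueness follows by letting $n\to\infty$.

\medskip
{\it Step 2. Existence.} By \eqref{cauchy}, $(X^L)$ is a Cauchy sequence. Its limit $X$ is adapted to the noise, and $f_L(X^L)\to f(X)$ by Lemma \ref{apriori} and \eqref{fL}. Along a subsequence, the bounded fields $B^L(r,X^L_r)$ converge weakly-$*$ to a bounded predictable field $g$. Thus $X$ is an It\^o field with drift $f(X)+g$.

Let $L'\ge L$. Lemma \ref{consist}, applied to $X^{L'}$ at the two levels $L$ and $L'$, gives
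\[
\Big\|\int_0^tS_{t-r}\big[B^{L'}(r,X_r^{L'})-B^L(r,X_r^{L'})\big](x)\,dr\Big\|_2\le CL2^{-L/2}.
\]
Since $B^L$ is continuous, we can let $L'\to\infty$ and get the same bound for $g_r-B^L(r,X_r)$. By Lemma \ref{consist} applied to $X$, it also holds for $g_r-B(r,X_r)$. As $L$ is arbitrary, $X$ solves \eqref{eq}.
\end{proof}

\section{Uniqueness in law}

We need the following case of the filtering equation of Fujisaki, Kallianpur and Kunita \cite{FKK}. Let $\varsigma$ be a bounded, centred, $\F_0$-measurable variable. Let $\Xi_t=W_t+\int_0^t\gamma_r\,dr$, where $\gamma$ is predictable and square integrable, and let $(\G_t)$ be the filtration of $\Xi$. Then $m_t=\E[\varsigma|\G_t]$ is the integral of $\E[(\varsigma-m_r)\gamma_r|\G_r]$ with respect to the innovation process, which is a Wiener process. In particular,
\begin{equation}\label{fkk}
\E m_1^2=\int_0^1\E\big|\E[(\varsigma-m_r)\gamma_r\,|\,\G_r]\big|^2dr.
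\end{equation}
In \cite{FKK} the observation is finite dimensional. Formula \eqref{fkk} extends to cylindrical $W$: apply it to the first $n$ coordinates of $\Xi$ and use the martingale convergence theorem.

\begin{Theorem}\label{weak}
Assume Hypothesis \ref{H1}, and \eqref{theta} with $\theta=1/2$. Then all solutions of \eqref{eq} have the same law.
\end{Theorem}

\begin{proof}
Take two solutions and choose one of them by tossing a fair coin at time $0$. We obtain a solution $X$ and an $\F_0$-measurable sign $\varsigma$. We have to show that $\E[\varsigma|X]=0$.

\medskip
{\it Step 1. Local observations.} For an even integer $R>0$, apply Lemma \ref{local} with $s=0$, $I=[-R,R]$ and $e=\one_{I^+}$. Put $\gamma=\one_{I^+}(f(X)+B(\cdot,X)+c)$, and let $(\G^R_t)$ be the filtration of the process $\one_{I^+}W+\int\gamma$, which is cylindrical on $L^2(I^+)$. By that lemma and its proof, up to null sets,
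\[
\si\big(X|_{[0,t]\times I}\big)\subset\G^R_t\subset\si\big(X|_{[0,t]\times I^+}\big).
\]
So the filtrations $\G^R$ increase to the filtration $\G^\infty$ of $X$. Let
\[
m^R_t=\E[\varsigma|\G_t^R],\qquad q(R)=\int_0^1\E(m^R_r)^2\,dr.
\]
The function $q$ is nondecreasing and bounded by $1$.

We split $\gamma$ into pieces and apply the triangle inequality to the square root of \eqref{fkk}. For a piece which is adapted to $\G^{R'}$, with $R'\ge R$, we may replace $\varsigma-m^R$ by $m^{R'}-m^R$. In particular, pieces adapted to $\G^R$ contribute nothing.

The part of $\gamma$ on $I^+\setminus I$ is adapted to $\G^\infty$, and its $H$-norm has a fourth moment bounded uniformly in $R$. Since $m^R\to m^\infty$ boundedly, its contribution tends to $0$ as $R\to\infty$. On $I$ we have $\gamma=f(X)+\sum_jB_j$, and $f(X)$ is adapted to $\G^R$ there. The term $B_j(r,x,X_r)$ is adapted to $\G^R$ if $|x|\le R-2^j$, and to $\G^{R+2^{j+1}}$ for all $x\in I$. Therefore
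\[
\|m^R_1\|_2\le o(1)+\Sigma(R),\qquad\Sigma(R)=\sum_{j\ge0}a_j\sqrt{2\min(2^j,R)}\,\sqrt{q(R+2^{j+1})-q(R)}.
\]

{\it Step 2. The choice of $R$.} Let $d_k=q(2^{k+1})-q(2^k)$, so that $\sum_kd_k\le1$. We average over the even $R$ in $[2^k,2^{k+1})$. For $j\le k$, the average of $q(R+2^{j+1})-q(R)$ is at most $2^{j-k+1}(d_k+d_{k+1})$. For $j>k$ it is at most $d_k+\dots+d_{j+1}$. By assumption,
\[
2^{j/2}a_j\le C\sqrt{j+1}\le C\sqrt k\,\sqrt{1+|j-k|}.
\]
By Jensen's inequality, the average of $\Sigma(R)$ is then at most
\[
C\sqrt k\,\tilde d_k,\qquad\text{where}\quad\tilde d_k=\sum_{i\ge k}2^{-(i-k)/4}\sqrt{d_i}.
\]
Young's inequality gives $\sum_k\tilde d_k^2<\infty$, and hence $\liminf_kk\tilde d_k^2=0$. So $\|m_1^R\|_2\to0$ along some sequence $R\to\infty$, which means that $\E[\varsigma|X]=0$.
\end{proof}

\section{Non-uniqueness}

In this section $f=0$, $u_0=0$ and $\theta>-1/2$, and constants may depend on the parameters $\theta,\eta,m$ below. We construct a drift which passes a sign from $\Lambda_{k+1}$ to $\Lambda_k$, where $\Lambda_k=[2^k,2^{k+1})$. The times needed are summable in $k$, so a sign can come in from infinity. If $\theta>1/2$, the signal is stronger than the noise. If $\theta\le1/2$ it is weaker. In that case we amplify signal and noise together and read the result modulo a period. The noise then randomizes the sign, but two solutions with the same noise keep opposite signs.

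\subsection{The drift}

We choose $\eta>0$ and an integer $m\ge0$, and put
\[
\nu=\theta-\tfrac12-\tfrac32\eta+m\big(\theta+\tfrac12-\tfrac32\eta\big).
\]
If $\theta>1/2$, we take $m=0$ and $\eta$ so small that $\nu>0$. If $\theta\le1/2$, we take $3\eta<2\theta+1$ and $m$ so large that $\nu\ge4$. Let
\[
\tau_k=k^{-1-\eta},\qquad\si_k=k^\eta\sqrt{\tau_k},\qquad t_k=(m+1)\sum_{n>k}\tau_n.
\]
Throughout, $k\ge k_0$, where $k_0$ is large. In particular $t_{k_0-2}\le1$. We divide $[t_k,t_{k-1})$ into consecutive intervals $\Delta_{k,0},\dots,\Delta_{k,m}$ of length $\tau_k$. For $0\le i\le m$ let
\[
\psi_{k,i}(x)=\sqrt2\,\sin\big(2\pi(\lceil\tau_k^{-1/2}\rceil+i)x\big),\qquad-\psi_{k,i}''=\la_{k,i}\psi_{k,i}.
\]
Then $1\le\la_{k,i}\tau_k\le C$. For fixed $k$, these functions are orthonormal on every unit interval. For a dyadic interval $D\subset\Lambda_k$ with $|D|\ge2^{3k/4}$, we write $(g)_D$ for the mean of $g$ over $D$, and $\langle u\rangle_{D,i}=(u\psi_{k,i})_D$. Finally, let $\phi(y)=\max(-1,\min(y,1))$.

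\medskip
{\it The amplifier.} If $1\le i\le m$, let $n_k=\lfloor k/(4m)\rfloor$, and let $\mathcal J_{k,i}$ be the set of integers $j$ with $k-in_k<j\le k-(i-1)n_k$. For $t\in\Delta_{k,i}$ we define
\[
B(t,u)=\psi_{k,i}\sum_{j\in\mathcal J_{k,i}}\ \sum_{D\subset\Lambda_k,\ |D|=2^j}k^\theta2^{-j/2}\,\phi\Big(\frac{2^{j/2}\langle u\rangle_{D,i-1}}{\si_k}\Big)\one_D.
\]
We also put
\[
\gamma_{k,0}=k^\theta2^{-k/2}\int_0^{\tau_k}e^{-\la_{k,0}r}dr,\qquad\gamma_{k,i}=\frac{n_kk^\theta}{\si_k}\int_0^{\tau_k}e^{-\la_{k,i}(\tau_k-r)-\la_{k,i-1}r}dr,
\]
and $p_k=\gamma_{k,0}\cdots\gamma_{k,m}$. Here $\gamma_{k,0}$ will be the size of the signal and $\gamma_{k,i}$ the gain of the $i$-th stage. Since $\tau_k/\si_k=k^{-1/2-3\eta/2}$, we have
\begin{equation}\label{snr}
C^{-1}k^\nu\le2^{k/2}p_k/\si_k\le Ck^\nu.
\end{equation}

{\it The relay.} Let $\Gamma_k(y)=\phi(k^2\sin(\pi y/2))$. Then $\Gamma_k(y+2)=-\Gamma_k(y)$, and $\Gamma_k=\pm1$ at distance at least $k^{-2}$ from $2\mathbb Z$. Given phases $\varphi_k\in[0,2]$, to be chosen later, we define for $t\in\Delta_{k,0}$
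\[
B(t,u)=k^\theta2^{-k/2}\beta_k(t,u)\,\one_{\Lambda_k}\psi_{k,0},\qquad\beta_k(t,u)=\Gamma_k\big(\varphi_k+y_{k+1}(t,u)\big),
\]
where
\[
y_k(t,u)=e^{\la_{k,m}(t-t_{k-1})}\,\frac{\langle u\rangle_{\Lambda_k,m}}{p_k}.
\]
At all other times $B=0$.

\begin{Lemma}\label{class}
The drift $B$ is bounded and satisfies \eqref{theta}. For every $\alpha<1$,
\begin{equation}\label{holder}
\sup_{t,x}|B(t,u)(x)-B(t,\tilde u)(x)|\le C_\alpha\sup_x|u(x)-\tilde u(x)|^\alpha.
\end{equation}
\end{Lemma}

\begin{proof}
All indices $j$ which occur lie in $[3k/4,k]$. The term of index $j$ in the amplifier is bounded by $Cj^\theta2^{-j/2}$ and has range $2^j$. The relay is bounded by $Ck^\theta2^{-k/2}$ and has range $2^{k+2}$. Hence $v(R)\le C\sum_{2^{j+2}>R}j^\theta2^{-j/2}$, the sum being over $j\ge1$, and this gives \eqref{theta}.

On $[t_k,t_{k-1})$ the drift is bounded by $2^{-k/3}$. By \eqref{snr}, its Lipschitz constant for the uniform norm is at most $k^C$. These two bounds imply \eqref{holder}.
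\end{proof}

\subsection{Two solutions}

For $n>k_0$, let $X^{n,\pm}$ be the solutions of the equations in which the drift is switched off on $[0,t_n)$ and $\beta_n$ is replaced by $\pm1$. These drifts are Lipschitz continuous, so both processes can be built on the same noise. We drop the index $n$ for the moment.

For $r\in\Delta_{k,i}$ the drift of $X^\pm$ has the form $c^\pm_r\psi_{k,i}$. Here $c^\pm_r$ is supported in $\Lambda_k$, is constant between consecutive integers, and satisfies $|c^\pm_r|\le1$. For $r\le1$, the function
\[
S_r(\one_D\psi_{k,i})-e^{-\la_{k,i}r}\one_D\psi_{k,i}=S_r(\one_D\psi_{k,i})-\one_DS_r\psi_{k,i}
\]
has norm at most $C$ in $L^1$ and in $L^2$. By the symmetry of $S_r$ and the orthogonality of the $\psi_{k,i}$, we get
\begin{equation}\label{mode}
\langle X_t^\pm\rangle_{D,i}=\langle W_A(t)\rangle_{D,i}+\int_{\Delta_{k,i}\cap[0,t]}e^{-\la_{k,i}(t-r)}(c^\pm_r)_D\,dr+O(|D|^{-1}).
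\end{equation}

For the same reason, the Gaussian process $\xi_t=|D|^{1/2}\langle W_A(t)\rangle_{D,i}$ has variance at most $C\tau_k$. It also satisfies $\E|\xi_t-\xi_s|^2\le2|t-s|$. We call the pair $(D,i)$ \emph{good} if $\sup_{t\le1}|\xi_t|\le\si_k/2$. By Borell's inequality, applied on time intervals of length $\tau_k$, a pair is bad with probability at most $C\tau_k^{-1}\exp(-k^{2\eta}/C)$.

Let $\Omega_0$ be the event that, for all $k\ge k_0$, the pair $(\Lambda_k,m)$ is good and, for each $i$ and each length, at most a fraction $k^{-4}$ of the pairs $(D,i)$ with $D\subset\Lambda_k$ is bad. By Markov's inequality, $\Pro(\Omega_0)\ge7/8$ if $k_0$ is large. On $\Omega_0$, formulas \eqref{mode} and \eqref{snr} give, for $t\in[t_{k-1},t_{k-1}+\tau_{k-1})$,
\begin{equation}\label{read}
y_k(t,X^\pm_t)=\frac1{p_k}\int_{\Delta_{k,m}}e^{-\la_{k,m}(t_{k-1}-r)}(c^\pm_r)_{\Lambda_k}\,dr+O(k^{-\nu}).
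\end{equation}
We write $y_k^\pm$ for the left-hand side at $t=t_{k-1}$.

We say that the two processes are \emph{opposite at level $k$} if there is a sign $\epsilon$ such that $\beta_k(t,X_t^\pm)=\pm\epsilon$ for all $t\in\Delta_{k,0}$. By construction, they are opposite at level $n$.

\begin{Lemma}\label{ampl}
Let $\theta\le1/2$. On $\Omega_0$, if the processes are opposite at level $k$, then $|y_k^+-y_k^-|=2+O(k^{-4})$.
\end{Lemma}

\begin{proof}
Let $e_i$ be the right endpoint of $\Delta_{k,i}$, and put
\[
d_i=\int_{\Delta_{k,i}}e^{-\la_{k,i}(e_i-r)}(c^+_r-c_r^-)\,dr,\qquad\bar d_i=2\epsilon\,\gamma_{k,0}\cdots\gamma_{k,i}.
\]
Then $d_0=\bar d_0$ on $\Lambda_k$. Let $i\ge1$, $r\in\Delta_{k,i}$, $j\in\mathcal J_{k,i}$ and $|D|=2^j$. During $\Delta_{k,i-1}$ only scales of length at least $2^j$ are active, so $|c^\pm|\le Ck^\theta2^{-j/2}$ there. By \eqref{mode}, and because $\theta\le1/2$,
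\[
2^{j/2}\big|\langle X^\pm_r-W_A(r)\rangle_{D,i-1}\big|\le Ck^\theta\tau_k+C2^{-j/2}\le\si_k/2.
\]
So if $(D,i-1)$ is good, the argument of $\phi$ lies in $[-1,1]$ for both processes. Using \eqref{mode} again, we find
\[
c_r^+-c_r^-=\frac{k^\theta}{\si_k}\sum_{j\in\mathcal J_{k,i}}\ \sum_{|D|=2^j}\vartheta_D(r)\Big[e^{-\la_{k,i-1}(r-e_{i-1})}(d_{i-1})_D+O(2^{-3k/4})\Big]\one_D.
\]
Here $\vartheta_D(r)\in[0,1]$ is a difference quotient of $\phi$, equal to $1$ for good pairs. We integrate in $r$ and take means over $\Lambda_k$:
\[
\big(|d_i-\bar d_i|\big)_{\Lambda_k}\le\gamma_{k,i}\Big[\big(|d_{i-1}-\bar d_{i-1}|\big)_{\Lambda_k}+k^{-4}|\bar d_{i-1}|+C2^{-3k/4}\Big].
\]
As $|\bar d_{i-1}|\ge k^{-C}2^{-k/2}$, induction on $i$ gives $(|d_m-\bar d_m|)_{\Lambda_k}\le Ck^{-4}p_k$. Since $\bar d_m=2\epsilon p_k$, the claim follows from \eqref{read}.
\end{proof}

\begin{Theorem}\label{counter}
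Let $f=0$, $u_0=0$ and $\theta>-1/2$. There is a bounded drift $B$, satisfying \eqref{theta} and also \eqref{holder} for every $\alpha<1$, with the following properties.
\begin{enumerate}
\item If $\theta>1/2$, equation \eqref{eq} has two solutions with different laws.
\item If $\theta\le1/2$, equation \eqref{eq} has a solution, which is unique in law. Pathwise uniqueness fails, and there is no strong solution.
\end{enumerate}
\end{Theorem}

\begin{proof}
We use the drift of Lemma \ref{class}. For any fixed phases, the fields $X^{n,\pm}-W_A$ are uniformly bounded and equicontinuous. So the laws of the triples $(X^{n,+},X^{n,-},W)$ are tight. Each $B(t,\cdot)$ is continuous on $C(\R)$, and $X^{n,\pm}$ satisfies \eqref{eq} in mild form up to an error $O(t_{n-1})$. The independence of the increments of $W$ from the joint past is preserved in the limit. Hence every limit point consists of two solutions of \eqref{eq} driven by the same noise.

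\medskip
{\it Proof of 1.} Take all $\varphi_k=0$, and recall that $m=0$. On $\Omega_0$, if $\beta_k(t,X^{n,\pm}_t)=\pm1$ throughout $\Delta_{k,0}$, then the right-hand side of \eqref{read} is $\pm1+O(k^{-\nu})$. So the same holds for $\beta_{k-1}$. By induction, $\pm y_{k_0}^\pm\ge1/2$ on $\Omega_0$. This is a closed condition, so in the limit it holds with probability at least $7/8$. The two limit solutions thus have different laws.

\medskip
{\it Proof of 2.} Let the phases be independent, uniform on $[0,2]$, and independent of $W$. Suppose that $\Omega_0$ occurs and that $X^{n,+}$ and $X^{n,-}$ are opposite at level $k>k_0$. By Lemma \ref{ampl} and \eqref{read}, they are also opposite at level $k-1$, unless
\[
\operatorname{dist}(\varphi_{k-1}+y_k^+,2\mathbb Z)<2k^{-2}.
\]
This event has probability $2k^{-2}$, because $y_k^+$ does not depend on $\varphi_{k-1}$. If $k_0$ is large, then with probability at least $3/4$ the processes are opposite at all levels $k_0\le k\le n$. In that case $|y_{k_0}^+-y_{k_0}^-|\ge1$.

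By Fatou's lemma we can now fix deterministic phases such that
\[
\limsup_{n\to\infty}\Pro\big(|y_{k_0}^+-y_{k_0}^-|\ge1\big)\ge3/4.
\]
The condition is closed, so we obtain two solutions with the same noise which differ with probability at least $3/4$. Thus pathwise uniqueness fails, while uniqueness in law holds by Theorem \ref{weak}.

Finally, the equation expresses $W$ as a measurable function of $X$. So the law of the pair $(X,W)$ is the same for all solutions. If some solution were of the form $X=\Psi(W)$, then all solutions would be, and pathwise uniqueness would hold. Hence there is no strong solution.
\end{proof}

\end{document}
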